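\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\qed\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tQ}{\widetilde{\mathbb{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\title{Optimal makespan of the random flow shop\\ with many jobs and many machines}
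\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The permutation flow shop problem asks in which order $n$ jobs should be sent through $m$ machines so as to finish as early as possible. For independent exponential processing times and $m$ proportional to $n$, a fixed order takes time $(\sqrt n+\sqrt m)^2$, up to Tracy--Widom fluctuations of size $\sigma n^{1/3}$. We prove that the best order saves $(5^{5/6}/\sqrt3+o(1))\,\sigma n^{2/3}(\log n)^{1/3}$. The constant is strictly smaller than the first moment prediction $12^{1/3}$. It comes from a variational problem for the lower tail of last passage percolation, with a bound on the entropy spent at each time.
\end{abstract}

\section{Introduction and result}\label{SectIntro}

\emph{The permutation flow shop.} There are $n$ jobs and $m$ machines. Each job visits the machines $1,\ldots,m$ in this order, and job $i$ needs time $\omega(i,j)$ on machine $j$. A machine handles one job at a time, and jobs may wait between machines. All machines take the jobs in the same order $\pi\in S_n$. The \emph{makespan} $C(\pi)$ is the time at which the last job leaves the last machine, and one looks for
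\begin{equation}
C^*_{n,m}=\min_{\pi\in S_n}C(\pi).
\end{equation}
Johnson~\cite{Jo54} solved the case $m=2$. For $m\ge3$ the problem is NP-hard~\cite{GJS76}.

Instances with independent, identically distributed processing times are the standard test cases~\cite{Ta93}. Their optimum is well understood when $m$ is fixed. It then exceeds the largest machine load by an amount which depends only on $m$ and the longest operation~\cite{Se94}. See~\cite{RB96} for a finer analysis of two machines, and~\cite{AST25} for recent results with one of $n,m$ fixed. These results do not determine the optimum when $n$ and $m$ grow together.

\bigskip
\emph{Last passage percolation.} For sites $\bu\le\bv$ of $\Z^2$, let $G(\bu,\bv)$ be the maximal sum of the $\omega(i,j)$ along an up-right path from $\bu$ to $\bv$. We call $i$ the row and $j$ the column. With the jobs in their natural order, the flow shop is a system of queues in tandem, and its makespan is $G((1,1),(n,m))$, see~\cite{GW91}. Thus $C^*_{n,m}$ is the minimum of the last passage time over all permutations of the rows. Links of this kind were used for scheduling in~\cite{NS09}, to bound the makespan of a random order, and in~\cite{SKK16}, to describe makespans by the limit shape.

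From now on the $\omega(i,j)$ are independent exponential variables of mean $1$. We fix $\gamma>0$ and set
\begin{equation}
m=\lfloor\gamma n\rfloor,\qquad g(n,m)=(\sqrt n+\sqrt m)^2,\qquad \sigma=\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}.
\end{equation}
Johansson~\cite{Jo00} proved that, for a fixed order, $(C(\pi)-g(n,m))/(\sigma n^{1/3})$ converges to the GUE Tracy--Widom distribution~\cite{TW94}. Its left tail is
\begin{equation}\label{eqTW}
F_{\rm GUE}(-y)=\exp\big(-(1+o(1))\,y^3/12\big),\qquad y\to\infty.
\end{equation}
A cubic tail bound also holds for finite $n$~\cite{LR10}. A union bound over the $n!$ orders therefore shows that reordering saves at most a constant times $n^{2/3}(\log n)^{1/3}$. If different orders behaved independently, then \eqref{eqTW} would suggest the saving $12^{1/3}\sigma n^{2/3}(\log n)^{1/3}$. We know of no published bound in the opposite direction. Our result gives the order of the saving and its constant.

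\begin{thm}\label{MainThm}
Fix $\gamma>0$ and let $m=\lfloor\gamma n\rfloor$. Then, in probability and in $L^1$,
\begin{equation}
\lim_{n\to\infty}\frac{(\sqrt n+\sqrt m)^2-C^*_{n,m}}{\sigma\,n^{2/3}(\log n)^{1/3}}=\frac{5^{5/6}}{\sqrt3}.
\end{equation}
\end{thm}

For instance, $C^*_{n,n}=4n-(2^{4/3}5^{5/6}3^{-1/2}+o(1))\,n^{2/3}(\log n)^{1/3}$.

\begin{remark}
We have $5^{5/6}/\sqrt3=2.207\ldots$, whereas $12^{1/3}=2.289\ldots$. The cheapest way to lower the passage time spends more entropy on the first and last rows than on those in the middle. A permutation can supply at most $\log n$ for each row, and what is not used in one place cannot be used in another. The first moment fails for a similar reason in the generalized random energy model~\cite{De85}.
\end{remark}

The closest earlier work concerns the lower tail for a fixed order. Disjoint tubes were used to obtain the cubic exponent in~\cite{GH23}. Tiling by copies of a most likely pattern was used for large deviations of first passage percolation in~\cite{BGS21}. We use both ideas. Our local cost is the $5/2$ power law which Derrida and Lebowitz~\cite{DL98} found by Bethe ansatz for the current of TASEP on a ring. We derive here the form of it that we need. Theorem~\ref{MainThm} requires three further ingredients.
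(a) The cost has to be known with its sharp constant at each time, and not only in total.
(b) A low cost does not by itself produce a good order, since all orders share the same $n$ rows. We draw the rows one after another by the soft local times of Popov and Teixeira~\cite{PT15}. This works only if positions $n^\delta$ apart ask for nearly unrelated rows, for every $\delta>0$.
(c) That last property is not visible in the scaling limit. We obtain it by comparison with the stationary model, following the method of~\cite{CP15,BBS20}.

\subsubsection*{Outline}
Section~\ref{SectCost} recalls known estimates and defines a constant $\kappa$, the local cost of lowering all passage times. In Section~\ref{SectTilt} we construct a tilted law under which the makespan is small. In Section~\ref{SectEntropy} we show that no law does better with the same entropy. Comparing both statements with \eqref{eqTW} determines $\kappa$. In Section~\ref{SectTrunc} we modify the tilted law so that its rows can be found among $n$ independent ones. Theorem~\ref{MainThm} is proved in Section~\ref{SectProof}. The estimates which rely on the stationary model are in Appendices~\ref{AppStat} and~\ref{AppOverlap}.

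\section{The local cost}\label{SectCost}

We write $\Pb$ for the law of independent weights on $\Z^2$, and $H(\Q)$ for relative entropy with respect to $\Pb$. Constants $C,c>0$ may change from line to line. Integer parts are dropped. An event is \emph{overwhelming} if its complement has probability smaller than every power of the large parameter. We often use Harris' inequality: decreasing functions of the weights are positively correlated.

Let $n=T\ell$, where $T$ and $\ell$ both tend to infinity. Set $\mu_1=1+\gamma^{1/2}$, $\mu_2=1+\gamma^{-1/2}$ and $\beta=2\gamma^{3/4}\sigma^{1/2}$. Then $g(N,M)\le\mu_1N+\mu_2M$, with equality if $M=\gamma N$. We give the site $(i,j)$ the coordinates
\begin{equation}
x=\frac{j-\gamma i}{\beta\ell^{2/3}},\qquad t=\frac i\ell .
\end{equation}
If $(i,j)$ and $(i',j')$ have coordinates $(x,s)$ and $(y,t)$, a path from $(x,s)$ to $(y,t)$ means an up-right path from $(i+1,j)$ to $(i',j')$. Its displacement is $\Delta x=y-x$ and its \emph{weight} is
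\begin{equation}
\wt=\frac{\sum\omega-\mu_1(i'-i)-\mu_2(j'-j)}{\sigma\ell^{1/3}}.
\end{equation}
Weights add under concatenation. Let $L(x,s;y,t)$ be the maximal weight. The makespan of the natural order is
\begin{equation}\label{eqMakespan}
g(n,m)+\sigma\ell^{1/3}L(0,0;0,T)+O(1).
\end{equation}

We use the following known results. In the first two, the ratio of columns to rows stays in a compact subset of $(0,\infty)$.

\medskip\noindent
\textbf{(K1)} \cite[Theorem~2]{LR10}. The passage time $G$ of an $N\times M$ rectangle satisfies $\Pb(G\le g-yN^{1/3})\le Ce^{-cy^3}$ and $\Pb(G\ge g+yN^{1/3})\le Ce^{-cy}$, where $g=g(N,M)$.

\medskip\noindent
\textbf{(K2)} \cite[Proposition~4.7]{BGZ21}. Take two intervals of $N^{2/3}$ columns, $N$ rows apart. With probability at least $1-Ce^{-cy}$, every path between them which moves $yN^{2/3}$ columns away from its chord has passage time at most $g-cy^2N^{1/3}$. Here $g$ is evaluated at the difference of the endpoints. (The reference covers fixed endpoints. For horizontal intervals, prolong the path through $N$ independent rows at each end and use (K1).)

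\medskip\noindent
\textbf{(K3)} \cite{DV21,DOV22}. As $\ell\to\infty$, $L$ converges in law to the directed landscape $\cL$, uniformly on compact subsets of $\{s<t\}$. The function $\cL$ is continuous, satisfies $\cL(\bu;\bv)\ge\cL(\bu;\bz)+\cL(\bz;\bv)$, and any two points are joined by a continuous geodesic along which equality holds. Its law is invariant under translations and under $x\mapsto-x$. It has the same law as each of
\begin{equation}\label{eqSym}
\lambda^{-1}\cL(\lambda^2x,\lambda^3s;\lambda^2y,\lambda^3t),\qquad
\cL(x+vs,s;y+vt,t)+2v(y-x)+v^2(t-s).
\end{equation}
Harris' inequality passes to this limit.

\medskip\noindent
\textbf{(K4)} Let $\cD(u)=\cL(u)+(y-x)^2/(t-s)$ for $u=(x,s;y,t)$. By \cite[Corollary~10.7]{DOV22} there is a random $Z$ with $\Pb(Z>z)\le Ce^{-cz^{3/2}}$ such that, for all $u$,
\begin{equation}
|\cD(u)|\le Z\,(t-s)^{1/3}\log^{4/3}\Big(\frac{2(|u|+2)}{t-s}\Big)\log^{2/3}(|u|+2).
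\end{equation}
By \cite[Theorem~4.2]{BGZ21} and (K3), $\Pb(\inf_K\cD\le-y)\le C_Ke^{-c_Ky^3}$ for compact $K\subset\{s<t\}$.

\medskip
The next bound is proved in Appendix~\ref{AppStat}. It extends (K3) to suprema over unbounded sets of endpoints, with convergence of exponential moments.

\begin{lem}\label{LemMoments}
For all $\Theta,t_0>0$ there is $C$ such that, for $\ell$ large and $0<t\le t_0$,
\begin{equation}
\E\exp\Big(\Theta\sup_{x\in[0,1],\,y}\big[L(x,0;y,t)+\Theta|y-x|\big]\Big)\le C.
\end{equation}
\end{lem}

\begin{defin}
For $a,b,d>0$ and $\alpha\in\R$, let $F(a,b,d,\alpha)$ be the event that
\begin{equation}
\cL(x,0;y,b)\le\alpha(y-x)+(\alpha^2/4-d)\,b\qquad\text{for all }x\in[0,a],\ y\in\R.
\end{equation}
The local cost is $\displaystyle\kappa=\inf_{a,b>0}\frac{-\log\Pb(F(a,b,1,0))}{ab}$.
\end{defin}

The function $x\mapsto\sup_y\cL(x,0;y,1)$ is continuous, and its value at $0$ is a rescaled GOE Tracy--Widom variable~\cite{Jo03}. Hence $\kappa<\infty$. By \eqref{eqSym}, the events $F(a,b,d,\alpha)$ and $F(da,d^{3/2}b,1,0)$ have the same probability. Thus
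\begin{equation}\label{eqFupper}
\Pb(F(a,b,d,\alpha))\le e^{-\kappa d^{5/2}ab}.
\end{equation}
Conversely, apply Harris' inequality to translates of a nearly optimal event. For all $\e,d>0$ this gives $b_0=b_0(\e,d)$ such that, for $a$ large,
\begin{equation}\label{eqFlower}
\Pb(F(a,b_0,d,\alpha))\ge2e^{-(\kappa+\e)d^{5/2}ab_0}.
\end{equation}

We shall lower the weights in a lens-shaped region $|x|\le R(t)$.

\begin{defin}
A profile is a concave function $R$ on $[0,1]$ which is smooth and positive on $(0,1)$. We set
\begin{equation}
\begin{gathered}
D=-RR'',\qquad d(t,x)=D(t)\Big(1-\frac{x^2}{R(t)^2}\Big)_+,\qquad V=\int_0^1D(t)\,dt,\\
\cE(t)=\int_\R d(t,x)^{5/2}dx=\frac{5\pi}{16}D(t)^{5/2}R(t).
\end{gathered}
\end{equation}
The profile is admissible if it is positive and affine near $0$ and near $1$.
\end{defin}

Two families matter. For $\nu\in\{3,5\}$ and $R_0>0$, put $J_\nu=\int_0^\pi\sin^\nu\vartheta\,d\vartheta$ and define
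\begin{equation}\label{eqProfile}
R=R_0\sin^\nu\vartheta,\qquad dt=J_\nu^{-1}\sin^\nu\vartheta\,d\vartheta,\qquad\vartheta\in[0,\pi].
\end{equation}
Then $R'=\nu J_\nu R_0\cot\vartheta$ and $D=\nu J_\nu^2R_0^2/\sin^2\vartheta$. With $J_1=2$, $J_3=4/3$ and $J_5=16/15$ we find
\begin{equation}\label{eqCnu}
\int_0^1R'^2=V=\frac{\nu^2J_\nu^2R_0^2}{\nu-1},\qquad\int_0^1\cE=c_\nu V^3,\qquad c_3=\frac{5\pi}{48\sqrt3},\quad c_5=\frac{3\pi}{20\sqrt5}.
\end{equation}
For $\nu=3$ the function $RD^{3/2}$ is constant. For $\nu=5$ the function $\cE$ is constant.

These profiles have admissible approximations. Keep $R$ on $[\tau,1-\tau]$, and multiply $R''$ by a smooth cutoff which drops to zero just outside this interval. If $\tau$ is small and the drop is steep, then $V$ changes by an arbitrarily small amount, and $\cE(t)$ increases at most by a factor arbitrarily close to $1$.

Finally let $R$ be admissible. Take a smooth $\chi$ with $0\le\chi'\le1$, with $\chi'$ compactly supported, and with $\chi(x)=x$ for $|x|\le\max R$. The function
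\begin{equation}
\varphi(t,x)=-\frac{R'(t)}{R(t)}\chi(x)^2-\int_0^tD
\end{equation}
is bounded together with its derivatives. It satisfies $\varphi(0,0)=0$, $\varphi(1,0)=-V$, and
\begin{equation}\label{eqHJ}
\varphi_t-\varphi_x^2/4\ge D\,(\chi^2/R^2-1)\ge-d.
\end{equation}

\section{The tilting argument}\label{SectTilt}

\begin{prop}[Tilting]\label{PropTilt}
Let $R$ be admissible and $\e\in(0,1)$. As $\ell,T\to\infty$ there are laws $\Q$ with the following properties, where $C$ depends only on $R$.
\begin{itemize}
\item[(a)] $d\Q/d\Pb\le\exp\big((\kappa\int_0^1\cE+C\e)T^2\big)$.
\item[(b)] With $\Q$-probability tending to one, $L(0,0;x,T)\le T(\varphi(1,x/T)+C\e)$ for all sites $(x,T)$ of the last row of the matrix.
\end{itemize}
\end{prop}

We first construct $\Q$. Take $b$ large, depending on $R$ and $\e$, and put $a=b^3$.

\emph{Cells.} Divide the rows into \emph{layers} of height $b+o(1)$ in the coordinate $t$. Cut each layer into \emph{cells} of width $a$ in the coordinate $x$, with a uniform random \emph{offset} chosen independently for each layer. For a cell $c$ with centre $(x,t)$, round $d(t/T,x/T)$ and $\varphi_x(t/T,x/T)$ down to multiples of $\e$, and call the results $d_c$ and $\alpha_c$. They take finitely many values. Cells with $d_c=0$ are discarded.

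\emph{Slabs.} Let $b_c=b_0(\e,d_c)$ as in \eqref{eqFlower}, and $N_c=b_c\ell$. A \emph{slab} is a region of width $a-2$ with $N_c$ rows. In the cell $c$ we stack $\lfloor b/b_c\rfloor-2$ lattice translates of one slab. The stack starts a uniform number of rows in $\{0,\ldots,N_c-1\}$ above the bottom of the cell. These \emph{phases} are independent for different cells. Offsets and phases together are called \emph{marks}.

\emph{Densities.} A path is \emph{regular} if it has at most $\log^3\ell$ sites in each row. Define $L^{\rm reg}$ like $L$, but with regular paths and with the capped weights $\min(\omega,\log^2\ell)$. For given endpoints, $L^{\rm reg}=L$ with overwhelming probability by Lemma~\ref{LemRegular}. In the coordinates of a slab, let
\begin{equation}
S=\max_{x,y}\big[L^{\rm reg}(x,0;y,b_c)-\alpha_c(y-x)-(\alpha_c^2/4-d_c)b_c\big],
\end{equation}
where $x,y$ run over a finite grid in $[0,a-2]$. Let $\psi$ be Lipschitz and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $\psi_0>0$ on $[\e b_c/2,\infty)$. We give the slab the density
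\begin{equation}
q=\frac{\E[\psi(S)\mid\text{weights in the slab}]}{\E\,\psi(S)}.
\end{equation}
Given the marks, $d\Q/d\Pb$ is the product of these densities over all slabs. Each $q$ is decreasing, so $\Q$ is stochastically dominated by $\Pb$. By \eqref{eqFlower} and (K3), for $\ell$ large,
\begin{equation}\label{eqq}
\psi_0\le q\le\exp\big((\kappa+\e)d_c^{5/2}ab_c\big).
\end{equation}

Call a slab \emph{good} if every path which crosses it without leaving it has weight at most $\alpha_c\Delta x+(\alpha_c^2/4-d_c+\e)b_c$. Let $S'$ be defined like $S$, but with $L$ and with all $x,y\in[0,a-2]$. A slab is bad with $\Q$-probability at most
\begin{equation}
\frac{\psi_0+\Pb(S'-S\ge\e b_c/2)}{\E\,\psi(S)}.
\end{equation}
By (K3) we can choose the grid and $\psi_0$, independently of $\ell$, so that this is at most $b^{-2}$ for $\ell$ large. This completes the construction.

Let $\Phi(x,t)=T\varphi(t/T,x/T)$, and write $\Delta\Phi$ for its increment along a path. For a layer $l$ and $i\in\Z$, set
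\begin{equation}\label{eqY}
Y_{l,i}=\max\big(\wt-\Delta\Phi+\e|\Delta x|\big)_+ ,
\end{equation}
where the maximum is over the paths which cross the layer and start in $[ib,(i+1)b]$.

\begin{pf}{Proposition~\ref{PropTilt}}
Part (a) follows from \eqref{eqq} and a Riemann sum. For (b), take a path from the origin which enters the layers in the intervals $i_1=0,i_2,i_3,\ldots$. It satisfies
\begin{equation}\label{eqCoarse}
\frac{\wt-\Delta\Phi}{\e b}\le\sum_l\frac{Y_{l,i_l}}{\e b}-\sum_l(|i_{l+1}-i_l|-1)_+ .
\end{equation}
Exponentiate the right side and sum over all sequences $(i_l)$. The layers are independent, and $\sum_{z\in\Z}e^{-(|z|-1)_+}<5$. By Lemma~\ref{LemLayer} below, the sum has expectation at most $(5e^{C_1})^{(1+o(1))T/b}$. Markov's inequality gives $\wt-\Delta\Phi\le(C_1+2)\e T$ for all paths, with probability tending to one.
\end{pf}

\begin{lem}\label{LemLayer}
There is $C_1$, depending only on $R$, such that for $b$ large, and then $\ell$ and $T$ large, $\E_\Q\exp(2Y_{l,i}/(\e b))\le e^{C_1}$ for all $l,i$.
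\end{lem}

\begin{pf}{Lemma~\ref{LemLayer}}
Let $K=1+\sup|\nabla\varphi|$ and $Y=Y_{l,i}$. Then $Y\le\max(\wt+K|\Delta x|+Kb)_+$. By domination, Lemma~\ref{LemMoments}, (K3) and (K4), the quantity $\limsup_\ell\E_\Q e^{4Y/(\e b)}$ is bounded uniformly in $b$. By the Cauchy--Schwarz inequality it is enough to show that $\Q(Y>C\e b)$ is small for $b$ large, with $C$ depending only on $R$.

Consider the following events for the paths in \eqref{eqY}.
\begin{itemize}
\item[(i)] Paths with $|\Delta x|\le4Kb$ have weight at most $-(\Delta x)^2/b+\e b$. The others have weight at most $-K(b+|\Delta x|)$.
\item[(ii)] Paths with $|\Delta x|\le4Kb$ which move a distance $b^2$ from their start have weight at most $-5K^2b$.
\end{itemize}
By (K2)--(K4) and Lemma~\ref{LemMoments}, their $\Pb$-probability tends to one as $\ell\to\infty$ and then $b\to\infty$. They are decreasing, so the same holds under $\Q$. On these events, only paths with $|\Delta x|\le4Kb$ which stay within distance $b^2$ can contribute to $Y$. For them $\Delta\Phi=\varphi_x\Delta x+\varphi_tb+o(1)$ as $T\to\infty$, with the derivatives taken at the starting interval.

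If $d\le2\e$ at that interval, then (i) and \eqref{eqHJ} give $Y\le C\e b$, because $-(\Delta x)^2/b-\varphi_x\Delta x\le\varphi_x^2b/4$.

Otherwise, with probability $1-O(1/b)$, the interval lies in a cell $c$ at distance $2b^2$ or more from its sides, and all slabs of $c$ are good. The rows below and above the stack have height $O(b_c)$. By Lemma~\ref{LemMoments} and domination, with probability at least $1-C_\e b^3e^{-\e b}$, every path which starts in $c$ and crosses one of these two sets of rows has weight at most $\e b-K|\Delta x|$. Adding up the pieces, we get $\wt\le\alpha_c\Delta x+(\alpha_c^2/4-d_c+C\e)b$. Again \eqref{eqHJ} gives $Y\le C\e b$.
\end{pf}

\begin{cor}\label{CorKappa1}
$\kappa c_3\ge1/12$. In particular $\kappa>0$.
\end{cor}

\begin{pf}{Corollary~\ref{CorKappa1}}
Fix $V>0$. By \eqref{eqTW}, if $T\to\infty$ slowly enough with $n$, then
\begin{equation}\label{eqSlow}
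\Pb(L(0,0;0,T)\le-VT)=e^{-(V^3/12+o(1))T^2}.
\end{equation}
Apply Proposition~\ref{PropTilt} to admissible approximations of \eqref{eqProfile} with $\nu=3$. For every $V'>V$ it shows that this probability is at least $e^{-\kappa c_3V'^3T^2}$ for $n$ large.
\end{pf}

\section{The entropy bound}\label{SectEntropy}

For a set $I$ of rows, let $\Q_I$ be the marginal of $\Q$ on these rows.

\begin{prop}[Entropy bound]\label{PropEntropy}
Let $V>0$ and $\ell,T\to\infty$. Let $\Q$ be laws of the matrix which satisfy one of the following.
\begin{itemize}
\item[(a)] $H(\Q)\le(\kappa c_3V^3+o(1))T^2$.
\item[(b)] $H(\Q_I)\le\kappa c_5V^3T^2|I|/n$ for every set $I$ of rows.
\end{itemize}
Then $\liminf T^{-1}\E_\Q L(0,0;0,T)\ge-V$.
\end{prop}

\begin{cor}\label{CorKappa2}
$\kappa=\dfrac{4\sqrt3}{5\pi}$. Hence $\kappa c_5V_*^3=1$ for $V_*=5^{5/6}/\sqrt3$.
\end{cor}

\begin{pf}{Corollary~\ref{CorKappa2}}
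Let $T\to\infty$ slowly, and let $\Q$ be $\Pb$ conditioned on $L(0,0;0,T)\le-T$. By \eqref{eqSlow}, condition (a) holds with the $V$ defined by $\kappa c_3V^3=1/12$. Hence $V\ge1$, that is, $\kappa c_3\le1/12$. Now use Corollary~\ref{CorKappa1} and \eqref{eqCnu}.
\end{pf}

A \emph{tube} of height $b$, width $\rho b$ and slope $v$ is a translate of the region $\{0<t\le b,\ |x-vt|\le\rho b/2\}$. Let $W$ be the maximal weight of a path which stays in the tube and joins the midpoints of its two ends. Put $\Lambda(\theta)=\sup_{d\ge0}(\theta d-\kappa d^{5/2})$.

\begin{lem}\label{LemTube}
For all $\Theta,\e>0$ there is $\rho_0>0$ with the following property. If $\rho\le\rho_0$, $b$ is large and then $\ell$ is large, then for $|v|\le\Theta$ and $0\le\theta\le\Theta$,
\begin{equation}
\log\E\exp\big(-\theta\rho b\,(W+v^2b)\big)\le\rho b^2(\Lambda(\theta)+\e).
\end{equation}
\end{lem}

\begin{pf}{Proposition~\ref{PropEntropy}}
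Let $R$ be the profile \eqref{eqProfile} with the given $V$, where $\nu=3$ in case (a) and $\nu=5$ in case (b). For $|z|\le1$ set
\begin{equation}
\varrho(z)=\frac8{3\pi}(1-z^2)^{3/2},\quad\theta(t,z)=\frac{5\kappa}2\,d(t,zR)^{3/2},\quad\lambda(t)=\frac{16}{15\pi\kappa RD^{3/2}}.
\end{equation}
Then $\varrho$ is a probability density and $\varrho=\lambda R\theta$. The supremum defining $\Lambda(\theta(t,z))$ is attained at $d(t,zR)$, so
\begin{equation}\label{eqDual}
\int_{-1}^1\lambda R\,\Lambda(\theta)\,dz=\int_{-1}^1\varrho(z)(1-z^2)D\,dz-\kappa\lambda\cE .
\end{equation}

We bound $L(0,0;0,T)$ from below by an average over paths which follow the curves $x=zTR(t/T)$. Fix $\tau>0$ small, then $\e>0$, then $\rho$ small, then $b$ large. Divide $[\tau T,(1-\tau)T]$ into layers of height $b$, and let $t_lT$ be the bottom of layer $l$. Let $z_i\in[-1,1]$ be points with spacing $\Delta z=\rho b/T$. In layer $l$, surround the chord of the curve $z_i$ by a tube of width $\rho_lb$, where
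\begin{equation}
(1-\e)\rho R(t_l)\le\rho_l\le(1-\e/2)\rho R(t_l).
\end{equation}
We take the $\rho_l$ from a finite set. For $T$ large the tubes are disjoint. Their slopes are $v=z_iR'(t_l)+o(1)$.

Let $H_l$ and $H_{l,i}$ be the entropies of the marginals of $\Q$ on a layer and on a tube. Since $\Pb$ is a product measure, $\sum_iH_{l,i}\le H_l$ and $\sum_lH_l\le H(\Q)$. The entropy inequality $\E_\Q X\le H+\log\E e^X$ and Lemma~\ref{LemTube} give
\begin{equation}\label{eqOneTube}
\varrho(z_i)\Delta z\,\E_\Q\big[-W_{l,i}-v^2b\big]\le\frac{\lambda H_{l,i}}{(1-\e)T}+b\,\Delta z\,\lambda R\,(\Lambda(\theta)+\e),
\end{equation}
with all functions evaluated at $(t_l,z_i)$.

It remains to join the curves to the two corners. By (K1) and the entropy inequality, the number $y$ of units $N^{1/3}$ by which a passage time falls below $g$ satisfies $\E_\Q\,y_+^3\le C(1+H(\Q))\le CT^2$. Hence
\begin{equation}
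\E_\Q L(0,0;z_iTR(\tau),\tau T)\ge-T\big(R(\tau)^2/\tau+C\tau^{1/3}+o(1)\big).
\end{equation}
Here $R(\tau)^2/\tau\le\int_0^\tau R'^2$, which vanishes as $\tau\to0$. The other corner is symmetric.

Sum \eqref{eqOneTube} over $i$ and $l$. In case (a) $\lambda$ is constant, and in case (b) $\cE=c_5V^3$ is constant. In both cases, therefore,
\begin{equation}
\limsup T^{-2}\sum_l\lambda(t_l)H_l\le\kappa\int_0^1\lambda\cE<\infty.
\end{equation}
This cancels the last term of \eqref{eqDual} once we let $\e\to0$ and then $\tau\to0$. We are left with
\begin{equation}
\limsup\frac{-\E_\Q L(0,0;0,T)}T\le\int_{-1}^1\varrho(z)\int_0^1\big(z^2R'^2+(1-z^2)D\big)\,dt\,dz,
\end{equation}
which equals $V$ by \eqref{eqCnu}.
\end{pf}

Lemma~\ref{LemTube} rests on a rough tail bound and on a sharp one.

\begin{lem}\label{LemRough}
For all $\rho,\Theta>0$ there are $c,y_0>0$ such that, for $b$ large and then $\ell$ large, $\Pb(W\le-yb)\le e^{-cy^2b^2}$ for all $y\ge y_0$ and $|v|\le\Theta$.
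\end{lem}

\begin{pf}{Lemma~\ref{LemRough}}
The $\omega(i,j)$ are nonnegative, so we may assume $y\le C\ell^{2/3}$. Cut the axis of the tube into $J=\lceil K\sqrt y\,\rceil$ equal pieces. Each has at least $c\,\ell^{2/3}$ rows. For one piece, let $W_{\rm in}$ and $W_{\rm out}$ be the maximal weights of the paths between its endpoints which stay in the tube and which leave it. By (K2), $W_{\rm out}\le-c\rho^2bJ\le-yb/J$ with probability at least $1/2$, if $K$ is large. Harris' inequality and (K1) give
\begin{equation}
\Pb(W_{\rm in}\le-yb/J)\le2\,\Pb\big(\max(W_{\rm in},W_{\rm out})\le-yb/J\big)\le Ce^{-cy^3b^2/J^2}.
\end{equation}
A union bound over the pieces finishes the proof.
\end{pf}

\begin{lem}\label{LemFold}
Let $\cL_b(x,s;y,t)=b^{-1}\cL(bx,bs;by,bt)$. Fix $\rho,d>0$ and an integer $N\ge1$, and let
\begin{equation}
S_b=\max_{x_0,\ldots,x_N\in[0,\rho]}\ \sum_{i=1}^N\cL_b\Big(x_{i-1},\frac{i-1}N;x_i,\frac iN\Big).
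\end{equation}
Then $\limsup_{b\to\infty}b^{-2}\log\Pb(S_b\le-d)\le-\kappa\rho d^{5/2}$.
\end{lem}

\begin{pf}{Lemma~\ref{LemFold}}
We find a likely shape of $\cL_b$ on the event $S_b\le-d$, and tile a wide strip by its mirror images. All times below lie in $[0,1]$. Write $\cD_b=\cL_b+(y-x)^2/(t-s)$, and fix $\e>0$.

\emph{Part I: Finitely many shapes.} Let $U$ be the decreasing event that $\cD_b\le b^{-1/2}(1+|x|+|y|)$ everywhere. By (K4), $\Pb(U)\to1$. Next consider $x,y\in[-1,\rho+1]$ and durations in $[2^{-i-1},2^{-i}]$. By (K4), \eqref{eqSym} and a covering by boxes, $\cD_b$ falls below $-z$ somewhere on this set with probability at most $(2^ib)^Ce^{-cz^32^ib^2}$. So we can choose $C_0$ and $\tau\le1/C_0$ such that the event
\begin{equation}
B=\{\text{for }x,y\in[-1,\rho+1]:\ \cD_b\ge-C_0,\text{ and }\cD_b\ge-\e\text{ if }t-s\le\tau\}
\end{equation}
fails with probability at most $\exp(-(\kappa\rho d^{5/2}+1)b^2)$ for $b$ large.

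Work on $U\cap B$. Let $\bu,\bv$ be points of the tile $[0,\rho]\times[0,1]$ whose times differ by at least $\tau/2$. Let $\bz$ be the point of a geodesic between them at time $\tau/4$ before $\bv$. If $\bz$ is at distance $h$ from the chord, the parabolic terms lose at least $4h^2/\tau$. The bounds in $U$ and $B$ then force $h\le1$. If $\bv'$ in the tile is close enough to $\bv$, in terms of $\rho,\tau,\e$ only, we get
\begin{equation}
\cL_b(\bu;\bv')\ge\cL_b(\bu;\bv)-\cL_b(\bz;\bv)+\cL_b(\bz;\bv')\ge\cL_b(\bu;\bv)-3\e .
\end{equation}
The same argument applies to $\bu$. For durations at most $\tau$ we have $|\cD_b|\le\e$. Classify the samples by their values on a fine finite grid, to precision $\e$. This splits $U\cap B$ into a number of classes which does not depend on $b$. Two samples in one class differ by at most $13\e$ at all pairs of points of the tile.

Let $\cL^0$ be a sample from the most likely class within $\{S_b\le-d\}\cap U\cap B$. Let $A$ be the decreasing event that $\cL_b\le\cL^0+13\e$ at all pairs of points of the tile. By Harris' inequality,
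\begin{equation}\label{eqClass}
\Pb(S_b\le-d)\le2\,\Pb(\{S_b\le-d\}\cap U)\le C_\e\Pb(A)+2\,\Pb(B^c).
\end{equation}

\emph{Part II: Folding.} Fix an integer $K$. Reflect the tile repeatedly in the lines $x\in\rho\Z$, and let $\phi:\R\times[0,1]\to[0,\rho]\times[0,1]$ be the folding map. Suppose that $U$ holds, and that the reflected copy of $A$ holds in each tile within distance $N\sqrt{d+1}$ of $[0,K\rho]$. By Harris' inequality this has probability at least $\frac12\Pb(A)^{K+C}$, with $C=C(\rho,d,N)$.

Consider a geodesic from $[0,K\rho]\times\{0\}$ to $\R\times\{1\}$, and its $N$ steps between the times $i/N$. If one step has displacement at least $\sqrt{d+1}$, then by $U$ the total weight is at most $-d$ for $b$ large. Otherwise, cut each step where it first hits the successive lines of $\rho\Z$ between its endpoints. This gives at most $C$ pieces, each with both endpoints in one tile. By superadditivity of $\cL^0$, a step from $\bu$ to $\bv$ has weight at most $\cL^0(\phi\bu;\phi\bv)+C\e$. Since $\cL^0$ satisfies $S_b\le-d$, the total weight is at most $-d+C\e$.

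Thus $F(K\rho b,b,d-C\e,0)$ holds, and \eqref{eqFupper} gives
\begin{equation}
\tfrac12\Pb(A)^{K+C}\le\exp\big(-\kappa(d-C\e)^{5/2}K\rho b^2\big).
\end{equation}
Insert this into \eqref{eqClass}, and let $b\to\infty$, $K\to\infty$ and $\e\to0$ in this order.
\end{pf}

\begin{pf}{Lemma~\ref{LemTube}}
Choose $\eta>0$ such that replacing $\kappa$ by $(1-\eta)\kappa$ increases $\Lambda$ by at most $\e/2$ on $[0,\Theta]$. Split the tube into two caps of height $\rho b$ and a middle part of height $b'=(1-2\rho)b$. The \emph{core} is the concentric tube of width $(1-\eta)\rho b$. Let $W'$ be the maximal weight of a path which crosses the middle part inside the tube and has both endpoints in the core.

The optimal endpoints are independent of the caps. Join them to the two midpoints through tubes of height $\rho b$ and width $\eta\rho b$. By Lemma~\ref{LemRough}, applied with $(\rho b,\eta)$ in place of $(b,\rho)$, these connections multiply the exponential moment by at most $\exp(C_{\eta,\Theta}\,\rho^2b^2)$. For $\rho_0$ small this is at most $\exp(\e\rho b^2/4)$.

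Fix $\rho$. By Lemma~\ref{LemRough}, the event $W'+v^2b'\le-y_1b'$ contributes at most $1$ to $\E\exp(-\theta\rho b(W'+v^2b'))$ if $y_1$ is large. So let $0<d\le y_1$. Divide the middle part into $N$ equal steps. Let $S$ be the maximal sum of $L$ over these steps, with all $N+1$ points in the core. Consider the decreasing event that in each step all paths from core to core have weight at most $b/N$, and those which leave the tube have weight at most $-(1+y_1+\Theta^2)b$. By (K2)--(K4) it has probability at least $1/2$ if $N$ is large and then $b$ is large. On this event, $W'+v^2b'\le-db'$ implies $S+v^2b'\le-db'$.

By (K3), $S/b'+v^2$ converges in law, uniformly in $v$, to the variable $S_{b'}$ of Lemma~\ref{LemFold} with width $(1-\eta)\rho b/b'$. Harris' inequality and that lemma give, as $b\to\infty$,
\begin{equation}
\limsup_{\ell\to\infty}\ \sup_{|v|\le\Theta}\Pb(W'+v^2b'\le-db')\le\exp\big(-((1-\eta)\kappa d^{5/2}-o(1))\rho bb'\big).
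\end{equation}
Summing over a fine grid of values of $d$, we bound $\log\E\exp(-\theta\rho b(W'+v^2b'))$ by $\rho b^2(\Lambda(\theta)+3\e/4)$.
\end{pf}

\section{Truncation and decorrelation}\label{SectTrunc}

From now on
\begin{equation}\label{eqT}
T=(n\log n)^{1/2},\qquad\ell=n/T,\qquad\text{so that}\quad T/\ell=\log n.
\end{equation}
Let $R$ be admissible with $\kappa\max\cE\le1-5\delta$, where $0<\delta<1/20$. Let $\e$ be so small that $(\kappa+\e)\max\cE\le1-4\delta$. Let $\Q$ be the law of Section~\ref{SectTilt}, and write $\omega_k$ for the $k$th row.

Given the marks and the rows before $k$, the row $\omega_k$ has under $\Q$ a density
\begin{equation}
f_k=\prod_c(1+\xi_{c,k})
\end{equation}
with respect to the law $P$ of an untilted row. Here $1+\xi_{c,k}$ is the ratio of two successive conditional expectations of the density of the cell $c$. The function $\xi_{c,k}$ has mean zero under $P$. It depends only on the entries of the row which lie in $c$, and it is determined by the earlier entries of $c$. We use $P$ also for the expectation over one row, and set
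\begin{equation}
v_{c,k}=P(\xi_{c,k}^2),\qquad v_k=\sum_cv_{c,k},\qquad K_n=n^{1-2\delta},\qquad\eta=\ell^{-1/3}\log^6\ell.
\end{equation}
Changing one row changes $S$ by $O(\ell^{-1/3}\log^5\ell)$. Hence $|\xi_{c,k}|\le\eta$ for $n$ large.

\begin{defin}
Under $\tQ$ the marks are as under $\Q$, and $\omega_k$ has the conditional density
\begin{equation}
\tilde f_k=\begin{cases}\min(f_k,K_n)/P(\min(f_k,K_n)),&\text{if }v_k\le2(1-3\delta)\log n,\\ f_k,&\text{otherwise.}\end{cases}
\end{equation}
\end{defin}

All cells lie in $|x|\le CT$. So $\tilde f_k$ is a function of the columns within distance $n^{0.85}$ of $\gamma k$. There are no cells near the last row. So there is $\tau>0$ such that $\tilde f_k=1$ for $k\ge(1-\tau)n$, and the whole construction involves only the first $m'=(1-\tau/2)m$ columns.

\begin{prop}[Truncation]\label{PropTrunc}
With $\tQ$-probability tending to one, the following hold.
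\begin{itemize}
\item[(a)] The bound of Proposition~\ref{PropTilt}(b).
\item[(b)] For all $k\le n$, $\ \sup\tilde f_k\le2K_n\ $ and $\ \sum_{k'\le k}\tilde f_{k'}(\omega_k)\le k+n^{1-\delta/5}$.
\end{itemize}
\end{prop}

Part (b) says that the row wanted at position $k$ has not been in excessive demand at earlier positions. We need three lemmas. Let $I_k(j)$ be the influence of column $j$ on $\xi_k=\sum_c\xi_{c,k}$. By this we mean the $L^2(P)$ distance between $\xi_k$ and its average over the $j$th entry. Set
\begin{equation}
A_{k,k'}=\sum_jI_k(j)I_{k'}(j),\qquad r=n^{\delta/2}.
\end{equation}
Revealing a row one entry at a time, and applying the Cauchy--Schwarz inequality to the martingale increments, gives
\begin{equation}\label{eqCov}
\sum_{c,c'}|P(\xi_{c,k}\,\xi_{c',k'})|\le A_{k,k'}.
\end{equation}
Let $\mathcal G_k$ be the event that $v_i\le2(1-3\delta)\log n$ for all $i\le k$, and $A_{i,i'}\le1$ for all $i,i'\le k$ with $|i-i'|\ge r$. It is determined by the marks and the rows before $k$.

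\begin{lem}\label{LemTransfer}
The normalization in the definition of $\tilde f_k$ is at least $1/2$. Moreover, fix the marks and put $p=n^{\delta^2/8}$. Let $U$ be a set of cells with at most $\log^3n$ cells in each layer. Let $X\ge0$ be a function of the weights which lie in a cell of $U$ or in no cell. Then
\begin{equation}\label{eqTransfer}
\E_{\tQ}X\le e^{|U|/p}\big(\E_\Q X^{1+1/p}\big)^{p/(p+1)}.
\end{equation}
If also $X\le1$ and $|U|\le\log^3n$, then $\E_{\tQ}X\le4\,\E_\Q X+2^{1-p}$.
\end{lem}

\begin{lem}\label{LemGood}
$\tQ(\mathcal G_n)\to1$.
\end{lem}

\begin{lem}\label{LemProduct}
Fix an integer $J$. For $n$ large, on $\mathcal G_k$, we have $P(f_{k_1}\cdots f_{k_J})\le n$ whenever $k_1,\ldots,k_J\le k$ are at mutual distance at least $r$.
\end{lem}

\begin{pf}{Proposition~\ref{PropTrunc}}
(a) Put $\zeta=\log^2n$, and let $\Theta$ be a large constant. Take two sites of the matrix in one layer. Consider the event that some path between them stays within distance $\zeta+1$ of its start and has weight greater than $\zeta-\Theta|\Delta x|$. By Lemma~\ref{LemMoments} and domination, its $\Q$-probability is at most $Ce^{-\zeta}$. It involves $O(\zeta)$ cells. By Lemma~\ref{LemTransfer}, with overwhelming $\tQ$-probability it occurs for no pair of sites.

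A crossing of a layer which moves farther than $\zeta+1$ from its start splits into $J\ge1$ such local pieces with $|\Delta x|\ge\zeta$, and one last local piece. Its weight is at most $(J+1)(\zeta+1)-J\Theta\zeta$. Its displacement is at most $(J+1)(\zeta+1)$. For $\Theta$ large it does not contribute to \eqref{eqY}.

We may therefore replace $Y_{l,i}$ in \eqref{eqCoarse} by its restriction $Y'_{l,i}\le Y_{l,i}$ to paths which stay within distance $\zeta+1$. For a given sequence $(i_l)$, the function $X=\exp(\sum_lY'_{l,i_l}/(\e b))$ involves $O(\zeta)$ cells in each layer. By \eqref{eqTransfer}, averaged over the marks, $\E_{\tQ}X\le e^{o(T)}(\E_\Q X^2)^{1/2}$. We conclude with Lemma~\ref{LemLayer}, exactly as for Proposition~\ref{PropTilt}.

(b) By Lemma~\ref{LemGood} we may condition on a past in $\mathcal G_k$. Then $\tilde f_{k'}\le2\min(f_{k'},K_n)$ for $k'\le k$. In particular the law of $\omega_k$ is at most $nP$. So it is enough to show that
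\begin{equation}\label{eqDemand}
P\Big(\sum_{k'\le k}\tilde f_{k'}>k+n^{1-\delta/5}\Big)\le n^{-3}.
\end{equation}
Divide the indices into blocks of $n^{0.9}$ consecutive values, and each block into residue classes modulo $r$. Suppose that the sum over one class exceeds $y=n^{1-\delta}$. Each term is at most $2K_n=o(y)$. Hence the sum of $\tilde f_{k_1}\cdots\tilde f_{k_J}$ over distinct indices in the class exceeds $(y/2)^J$. By Lemma~\ref{LemProduct}, this has probability at most $n(4n^{0.9}/y)^J$, which is at most $n^{-10}$ for a large fixed $J$.

So, outside probability $n^{-9}$, every block sum is at most $ry=n^{1-\delta/2}$. The even blocks depend on disjoint sets of columns, so their sums are independent. The same holds for the odd blocks. The total mean is $k$. After capping the block sums at $n^{1-\delta/2}$, each of the two families has total variance at most $n^{2-\delta/2}$. Bernstein's inequality gives \eqref{eqDemand}.
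\end{pf}

\begin{pf}{Lemma~\ref{LemTransfer}}
Call the entries on which $X$ may depend \emph{visible}. Write $f_k=f'f''$, where $f'$ is the product over the cells of $U$. Then $1/2\le f'\le2$, and $f',f''$ are independent under $P$. Consider a truncated step, so that $v_k\le2(1-3\delta)\log n$. With $s=\delta/2$,
\begin{equation}
P(f'';\,f''>K_n/2)\le(2/K_n)^s\exp\Big((1+o(1))\frac{s(1+s)}2v_k\Big)\le n^{-\delta^2/4}=p^{-2}.
\end{equation}
Hence $\phi(u)=P(f''\min(1,K_n/(uf'')))$ takes values in $[1-p^{-2},1]$ and is $2p^{-2}$-Lipschitz on $[1/2,2]$. The normalization of $\tilde f_k$ equals $P(f'\phi(f'))\ge1-p^{-2}$, which is the first claim.

The visible part of $\omega_k$ has density $f'g_k$, with $g_k=\phi(f')/P(f'\phi(f'))$. Under $f'P$, the function $g_k$ has mean one, $|g_k-1|\le2p^{-2}$, and variance at most $Cp^{-4}v'_k$, where $v_k'=\sum_{c\in U}v_{c,k}$. Therefore
\begin{equation}\label{eqg}
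P(f'g_k^{2p+2})\le\exp(Cp^{-2}v'_k).
\end{equation}
In the other steps put $g_k=1$.

Define $\widehat\Q$ by drawing the visible part of each row from $f'$, and the rest from its conditional law under $\tilde f_k$. The visible entries have the same law under $\widehat\Q$ as under $\Q$, and $d\tQ/d\widehat\Q=\prod_kg_k$. By \eqref{eqg}, the products of $g_k^{2p+2}e^{-Cp^{-2}v'_k}$ form a $\widehat\Q$-supermartingale. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqgprod}
\E_{\widehat\Q}\prod_kg_k^{p+1}\le\prod_{c\in U}\Big(\E_\Q\exp\Big(Cp^{-2}\sum_kv_{c,k}\Big)\Big)^{1/2}.
\end{equation}
Now
\begin{equation}\label{eqKL}
P\big((1+\xi_{c,k})\log(1+\xi_{c,k})\big)=(1/2+O(\eta))\,v_{c,k},
\end{equation}
and the density of a cell is bounded above and below. So the $\Q$-expectation of $\sum_{i\ge k}v_{c,i}$, given the rows before $k$, is at most a constant $C'$. Expanding the power and conditioning successively, we get $\E_\Q(\sum_kv_{c,k})^J\le J!\,C'^J$ for all $J$. Thus \eqref{eqgprod} is at most $e^{|U|}$, and H\"older's inequality gives \eqref{eqTransfer}. The last claim follows from $x^{p/(p+1)}\le2x+2^{-p}$.
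\end{pf}

\begin{pf}{Lemma~\ref{LemGood}}
Fix the offsets. Under $\Q$ the cells, each with its phase, are independent.

\emph{Part I: Expectations.} By \eqref{eqKL} and \eqref{eqq}, the sum of $\E_\Q v_{c,k}$ over the rows of one slab is at most $(2+o(1))(\kappa+\e)d_c^{5/2}ab_c$. Because of the random phase, row $k$ occupies each of the $N_c=b_c\ell$ positions in a slab with probability at most $1/N_c$. Summing over the cells of a layer and using \eqref{eqT},
\begin{equation}\label{eqEv}
\E_\Q v_k\le(2(1-4\delta)+o(1))\log n .
\end{equation}

Next take a slab which meets row $k$, and one pair of grid points in the definition of $S$. For regular paths between them, consider the sum of the capped weights outside row $k$. Let $\cN(k,j)$ be the event that some regular path through $(k,j)$ comes within $\log^5\ell$ of the maximum of this sum. It does not depend on row $k$. If it fails, then no maximizing path passes through $(k,j)$, whatever row $k$ may be. Hence, for $(k,j)$ in the slab,
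\begin{equation}\label{eqInfl}
I_k(j)\le\eta\sum_{\text{grid pairs}}\Pb\big(\cN(k,j)\mid\text{weights of the slab in the rows before }k\big).
\end{equation}

Let $\mathcal F_s$ be generated by the marks and the rows before $k-s$, where $s\in\{0,r\}$. The density of a slab is bounded above and below. So in expectations and conditional expectations of the right side of \eqref{eqInfl} we may replace $\Q$ by $\Pb$, at the cost of a constant. Conditioning on whole rows instead of on the slab only increases $L^2$ norms. We average over the phase and apply Lemma~\ref{LemOverlap}. As a layer has $O(T)$ cells,
\begin{equation}
\sum_j\E_\Q\big[\E_\Q(I_k(j)\mid\mathcal F_s)^2\big]\le CT\eta^2\,\frac{\ell^{2/3+o(1)}}{\ell}(1+s)^{-1/3}=n^{o(1)}(1+s)^{-1/3}.
\end{equation}
If $k'\le k-r$, then $I_{k'}(j)$ is $\mathcal F_r$-measurable. Use this bound with $s=r$ for $k$ and with $s=0$ for $k'$. The Cauchy--Schwarz inequality gives
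\begin{equation}\label{eqEA}
\E_\Q A_{k,k'}\le n^{o(1)}r^{-1/6}=o(1).
\end{equation}

\emph{Part II: Concentration.} Resampling one weight can decrease $S$ only if its site lies on a fixed maximizing path. There are at most $\log^3\ell$ such sites in a row, and each decrease is $O(\ell^{-1/3}\log^2\ell)$. By the symmetry between a weight and its resampled copy, and by Jensen's inequality, the sum of $I_k(j)^2$ over the columns of one cell is at most $\eta^2$.

So both $v_k$ and $A_{k,k'}$ are sums $\Sigma$ of at most $n$ terms with values in $[0,\eta^2]$. Each term depends on at most two cells, and each cell enters a bounded number of terms. For $J=\lceil\log^2n\rceil$, expanding the power gives $\E_\Q\Sigma^J\le(\E_\Q\Sigma+CJ\eta^2)^J$. Apply the last claim of Lemma~\ref{LemTransfer} to each monomial, and average over the phases:
\begin{equation}
\E_{\tQ}\Sigma^J\le4(\E_\Q\Sigma+o(1))^J+n^J2^{1-p}.
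\end{equation}
By \eqref{eqEv}, \eqref{eqEA} and Markov's inequality, each condition in $\mathcal G_n$ fails with probability at most $e^{-c\log^2n}$.
\end{pf}

\begin{pf}{Lemma~\ref{LemProduct}}
The product consists of factors $1+\xi$ with total variance at most $2J\log n$. Each factor belongs to a cell, which covers $w=a\beta\ell^{2/3}$ consecutive columns of its row. Cut the columns into blocks of length $Kw$, with $K$ a large integer. Among the $K$ shifts of the cuts by multiples of $w$, choose one for which the factors that are cut have total variance at most $2J(\log n)/K$. Let $X_1$ be the product of the uncut factors and $X_2$ the product of the cut ones. Put $s=1/(8J)$.

The blocks are independent, and each contains a bounded number of factors. Expand to second order in each block. The third order terms are $O(\eta)$ times the variances, and by \eqref{eqCov} the cross terms sum to at most $2J^2$. Hence
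\begin{equation}
P(X_1^{1+s})\le\exp\big((s+o(1))\,2J\log n+2J^2\big)=n^{1/4+o(1)}.
\end{equation}
The cut factors from a single row $k_i$ are independent. H\"older's inequality over the $J$ rows, with exponent $u=J(1+s)/s$, gives $\|X_2\|_{(1+s)/s}\le\exp(2uJ(\log n)/K)$. This is at most $n^{1/4}$ if $K\ge8uJ$. One more use of H\"older's inequality gives $P(X_1X_2)\le n$.
\end{pf}

\section{Proof of Main Theorem}\label{SectProof}

Let $Z_n$ be the ratio in Theorem~\ref{MainThm}. With the choice \eqref{eqT} we have $\ell^{1/3}T=n^{2/3}(\log n)^{1/3}$. By \eqref{eqMakespan}, $Z_n=-L(0,0;0,T)/T+o(1)$, where $L$ is computed in the optimally ordered matrix. Recall $V_*=5^{5/6}/\sqrt3$ from Corollary~\ref{CorKappa2}.

\begin{prop}\label{PropUpper}
$\limsup\E Z_n\le V_*$.
\end{prop}

\begin{pf}{Proposition~\ref{PropUpper}}
Let $\Q$ be the law of the optimally ordered matrix. A set $I$ of positions can be filled with jobs in at most $n^{|I|}$ ways. So $\Q_I\le n^{|I|}\Pb_I$, and $H(\Q_I)\le|I|\log n=T^2|I|/n$. Since $\kappa c_5V_*^3=1$, Proposition~\ref{PropEntropy}(b) applies.
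\end{pf}

\begin{prop}\label{PropLower}
For every $V<V_*$, $\Pb(Z_n\ge V)\to1$.
\end{prop}

\begin{pf}{Proposition~\ref{PropLower}}
Approximating \eqref{eqProfile} with $\nu=5$, we find an admissible profile with $\int_0^1D>V$ and $\kappa\max\cE<1$. Choose $\delta$ and $\e$ as in Section~\ref{SectTrunc}, with $C\e<\int_0^1D-V$ for the constant $C$ of Proposition~\ref{PropTilt}. We couple $\tQ$ with an untilted instance.

\emph{Part I: Choice of the order.} For now a row means its first $m'$ entries. Take a Poisson process of pairs (row, height) with intensity $P\otimes dy$ on $\R_+^{m'}\times\R_+$. The rows of its $n$ lowest points are independent with law $P$. They are our jobs. With probability tending to one, they include all points of height at most $n-n^{2/3}$.

Draw the marks independently, and put $\Gamma_0=0$. At step $k$, let $E_k$ be the smallest number for which the graph of $\Gamma_k=\Gamma_{k-1}+E_k\tilde f_k$ reaches a new Poisson point. Let $\omega_k$ be the row of that point. By \cite[Section~4]{PT15}, given the earlier steps, $E_k$ is a standard exponential variable and $\omega_k$ is independent of it with density $\tilde f_k$. The remaining points, lowered by $\Gamma_k$, again form an independent Poisson process with the same intensity. So $(\omega_k)$ has law $\tQ$, and $(E_k)$ is an independent sequence of independent exponentials.

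We stop after $n'=n-n^{1-\delta/6}$ steps. The $k$th chosen point has height $\sum_{k'\le k}E_{k'}\tilde f_{k'}(\omega_k)$. By Proposition~\ref{PropTrunc}(b), and Bernstein's inequality for the $E_{k'}$, with probability tending to one all these heights are at most
\begin{equation}
n'+2n^{1-\delta/5}<n-n^{2/3}.
\end{equation}
Then $\omega_1,\ldots,\omega_{n'}$ are distinct jobs. We schedule them in this order, followed by the other jobs in any order. Only now do we draw the columns beyond $m'$, independently.

\emph{Part II: The remaining jobs.} With probability tending to one, the ordered matrix agrees with a sample of $\tQ$ outside the block $\{i>n',\,j\le m'\}$. By Proposition~\ref{PropTrunc}(a), paths from corner to corner which avoid this block have weight at most $-(V+c)T$ for some $c>0$.

Any other path leaves row $n'$ in a column $j\le m'$. Continue its first part along column $j$ in the sample of $\tQ$. Since $\varphi$ is bounded, Proposition~\ref{PropTrunc}(a) shows that the first part has passage time at most $\mu_1n+\mu_2j+o(n)$. With overwhelming probability, any $s$ consecutive entries of any job have sum at most $s+\sqrt s\log^2n$. So the second part has passage time at most
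\begin{equation}
m-j+(n-n')+\sqrt{(n-n')(n+m)}\,\log^2n=m-j+o(n).
\end{equation}
The total is at most $g(n,m)-(\mu_2-1)(m-m')+o(n)\le g(n,m)-cn$. Hence our order gives $Z_n\ge V$.
\end{pf}

\begin{pf}{Theorem~\ref{MainThm}}
The optimum is at most the makespan of the natural order, so $\E(Z_n)_-\to0$ by (K1). With Proposition~\ref{PropLower} this gives $\E(V_*-Z_n)_+\to0$. Proposition~\ref{PropUpper} then gives $\E|Z_n-V_*|\to0$.
\end{pf}

\appendix

\section{Comparison with the stationary model}\label{AppStat}

\begin{pf}{Lemma~\ref{LemMoments}}
Let $0<z<w<1$. Add to a rectangle of $N$ rows and $M$ columns a boundary row of rate $w$, a boundary column of rate $1-z$, and weight zero at the corner. This is the model with two sources, see for example~\cite{BFP10}, which is stationary for $w=z$. By the identity of Rains~\cite{Ra00}, in the form of~\cite{EJS23}, its passage time $G^{w,z}$ satisfies $\E e^{(w-z)G^{w,z}}=(w/z)^M((1-z)/(1-w))^N$. It dominates the passage time $G$ of the rectangle. Put $z_0=1/\mu_2$. For $z,w$ near $z_0$ we get
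\begin{equation}
\log\E e^{(w-z)(G-\mu_1N-\mu_2M)}\le\int_z^w\Big[(M-\gamma N)\Big(\frac1u-\frac1{z_0}\Big)+CN(u-z_0)^2\Big]du .
\end{equation}
Take $[z,w]=z_0\pm\ell^{-1/3}[K,K+\Theta/\sigma]$, with the sign of $M-\gamma N$ and with $K$ large. This gives, for all $y$ and all $t\le t_0+2$,
\begin{equation}\label{eqPoint}
\E\exp\big(\Theta[L(0,0;y,t)+(\Theta+1)|y|]\big)\le C .
\end{equation}
Now let $x,y$ maximize $L(x,0;y,t)$ over $[0,1]\times[i,i+1]$. Join these points to $(0,-1)$ and to $(i,t+1)$. The added rows are independent of $x,y$, and by (K1) each connection has expected weight at least $-C$. By Jensen's inequality, the maximum has exponential moment at most $C\,\E e^{\Theta L(0,-1;i,t+1)}$. Sum over $i\in\Z$ using \eqref{eqPoint}.
\end{pf}

For $u>0$, let $B^u(k,j)$ be the limit of $G(\bz,(k,j))-G(\bz,(k,j-1))$ as $\bz\to\infty$ in the direction $-(1,u)$. We need the following facts about these Busemann increments, for $u$ in a compact subset of $(0,\infty)$.

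\medskip\noindent
\textbf{(K5)} \cite[Sections 2 and 3]{FS20}. Along a row, the $B^u(k,j)$ are independent exponentials of mean $1+u^{-1/2}$. They depend only on the rows up to $k$. For $u<u'$, the pair $(B^{u'},B^u)$ along a row is distributed as the service times and the interdeparture times of a stationary M/M/1 queue. In particular $(B^u(k,i))_{i\le j}$ is independent of $(B^{u'}(k,i))_{i>j}$.

\medskip\noindent
\textbf{(K6)} \cite{EJS23,SS20}. Follow the semi-infinite geodesic from a given site in the direction $-(1,u)$ for $k$ rows. For $1\le y\le ck^{1/3}$, it is then within $yk^{2/3}$ columns of the ray with probability at least $1-Ce^{-cy^3}$.

\begin{lem}\label{LemSandwich}
Let $h_k(j)=G((0,0),(k,j))$ and $1\le y\le ck^{1/3}$. With probability at least $1-Ce^{-cy^3}$, the increment $h_k(j)-h_k(j-1)$ is at most $B^u(k,j)$ for all $j>uk+yk^{2/3}$, and at least $B^u(k,j)$ for all $0<j<uk-yk^{2/3}$.
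\end{lem}

\begin{pf}{Lemma~\ref{LemSandwich}}
Take $j$ in the first range. By (K6) and the ordering of geodesics, the geodesic from a distant $\bz$ to $(k,j-1)$ meets row $0$ in a positive column. So it meets the geodesic from $(0,0)$ to $(k,j)$. Exchanging their final parts gives
\begin{equation}
h_k(j)+G(\bz,(k,j-1))\le h_k(j-1)+G(\bz,(k,j)).
\end{equation}
The second range is symmetric.
\end{pf}

In the rest of the paper we consider paths from $(0,0)$ to $(N,M)$, with $N/\ell$ and $M/N$ in compact subsets of $(0,\infty)$. We take $y=(\log N)^{2/5}$. Then the events in (K6) and Lemma~\ref{LemSandwich} are overwhelming whenever $k$ is at least a power of $N$.

\begin{lem}\label{LemRegular}
With overwhelming probability, all weights in the rectangle are at most $\log^2\ell$, and the geodesic is regular.
\end{lem}

\begin{pf}{Lemma~\ref{LemRegular}}
The first claim is a union bound. For the second, by rotating the rectangle it is enough to treat rows $k\ge N/2$. Where the geodesic runs along row $k$, the increments of $h_k$ equal the weights $\omega(k,j)$. By Lemma~\ref{LemSandwich} they are at least $B^{3M/N}(k,j)$, whose mean exceeds $1$. With overwhelming probability, on every interval of $\frac12\log^3\ell$ columns the sum of these variables exceeds the sum of the weights.
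\end{pf}

\section{The overlap estimate}\label{AppOverlap}

Let $\cN(k,j)$ be the event defined before \eqref{eqInfl}, for the endpoints $(0,0)$ and $(N,M)$.

\begin{lem}\label{LemOverlap}
Let $r=0$, or $r=N^{\delta+o(1)}$ with $0<\delta<1/10$. Then
\begin{equation}
\sum_{k,j}\E\Big[\Pb\big(\cN(k,j)\mid\text{rows before }k-r\big)^2\Big]\le N^{2/3+o(1)}(1+r)^{-1/3}.
\end{equation}
\end{lem}

\begin{pf}{Lemma~\ref{LemOverlap}}
In this proof $\gamma=M/N$ and $\mu=1+\gamma^{-1/2}$. We discard the complements of overwhelming events without comment. Put $\tilde h_k(j)=G((k,j),(N,M))$ and $G=h_N(M)$. Call $j$ a \emph{near maximizer in row $k$} if
\begin{equation}
h_{k-1}(j)+\tilde h_{k+1}(j)\ge\max_i\big(h_{k-1}(i)+\tilde h_{k+1}(i)\big)-3\log^5\ell .
\end{equation}
On $\cN(k,j)$, by Lemma~\ref{LemRegular}, some regular path through $(k,j)$ has passage time at least $G-2\log^5\ell$. It collects at most $\log^5\ell$ in any row. Since $h$ increases and $\tilde h$ decreases in $j$, each of its sites in the rows $1,\ldots,N-1$ is a near maximizer.

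\emph{Part I: Localization.} Let $s=\min(k,N-k)\ge N^{1/4}$ and $w=s^{2/3}$. We claim that near maximizers satisfy $|j-\gamma k|\le7yw$. By rotation assume $s=k$. Apply Lemma~\ref{LemSandwich} to $h$ with $u=\gamma+5ys^{-1/3}$, and its rotated version to $\tilde h$ with $u=\gamma+2ys^{-1/3}$. To the right of $\gamma k+6yw$, the increments of $h_{k-1}+\tilde h_{k+1}$ are then bounded above by those of a random walk with drift $-cys^{-1/3}$. After $yw$ steps this walk stays below $-cy^2s^{1/3}$, except with probability $Ce^{-cy^3}$. The left side is treated in the same way, and the claim follows.

Since paths are monotone, the claim also shows that $\cN(k,j)$ holds for only $O(N^{1/2})$ sites with $s<N^{1/4}$. These rows are negligible.

Fix now $(k,j)$ with $s\ge N^{1/4}$ and $|j-\gamma k|\le7yw$, and put $k_0=k-r-1$. Take two replicas of the weights which agree in the rows up to $k_0$ and are independent above. We show that $j$ is a near maximizer in row $k$ for both replicas with probability at most
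\begin{equation}\label{eqTwo}
N^{o(1)}(1+r)^{-1/3}w^{-3/2}.
\end{equation}
Summing over $j$ gives $N^{o(1)}(1+r)^{-1/3}s^{-1/3}$, and summing over $k$ gives the lemma.

\emph{Part II: Random walks.} Apply Lemma~\ref{LemSandwich} with the two directions $\gamma\pm Cys^{-1/3}$. Bound the increments of $h_{k_0}$ from below to the right of $j-\gamma r$, and from above to its left. By (K5),
\begin{equation}\label{eqX}
h_{k_0}(j-\gamma r+i)-h_{k_0}(j-\gamma r)\ge X(i),\qquad|i|\le w,
\end{equation}
where $X$ is a two-sided random walk with $X(0)=0$. All its increments are independent exponentials, with means $\mu+O(yw^{-1/2})$. In the same way, in each replica,
\begin{equation}
\tilde h_{k+1}(j+i)-\tilde h_{k+1}(j)\ge-\widetilde X(i),\qquad|i|\le w,
\end{equation}
for another such walk, which depends only on the rows above $k$.

Suppose $r>0$, and let $|i|\le w$. By (K6), the geodesic from $(0,0)$ to $(k-1,j+i)$ lies between the semi-infinite geodesics from its endpoint in the directions $\gamma\pm10ys^{-1/3}$. By (K6) again, it leaves row $k_0$ within $2yr^{2/3}$ columns of $j+i-\gamma r$. Over such distances $h_{k_0}$ has slope $\mu$ up to an error $O(r^{1/3}\log^3N)$, by Lemma~\ref{LemSandwich}. Using (K1) for the last $r$ rows, we obtain
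\begin{equation}\label{eqTransport}
h_{k-1}(j+i)=h_{k_0}(j-\gamma r+i)+g(r,\gamma r)+O(r^{1/3}\log^3N).
\end{equation}

For $|i|\le r^{2/3}$ these geodesics pass between the two sites $\bu_\pm=(k_0+1,j-\gamma r\pm4yr^{2/3})$. By the exchange argument of Lemma~\ref{LemSandwich}, the increments of $h_{k-1}$ lie between those of $G(\bu_-,\cdot)$ and $G(\bu_+,\cdot)$. These two depend only on the rows $k_0+1,\ldots,k-1$. Complete these rows by fresh independent rows below, and apply Lemma~\ref{LemSandwich} there with the directions $\gamma\pm7yr^{-1/3}$. This gives
\begin{equation}\label{eqXprime}
h_{k-1}(j+i)-h_{k-1}(j)\ge X'(i),\qquad|i|\le r^{2/3},
\end{equation}
where $X'$ is a two-sided walk as before, with means $\mu+O(yr^{-1/3})$. The walk $X$, the two replicas of $\widetilde X$ and the two replicas of $X'$ are independent.

\emph{Part III: Persistence.} Suppose that $j$ is a near maximizer in both replicas. By \eqref{eqX}--\eqref{eqXprime}, the following hold in each replica and on each side of $0$.
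\begin{itemize}
\item[(i)] The walk $X'-\widetilde X$ stays below $3\log^5\ell$ for $r^{2/3}$ steps.
\item[(ii)] The walk $X-\widetilde X$, restarted from zero at step $r^{2/3}$, stays below $z=(1+r)^{1/3}\log^6N$ until step $w$.
\end{itemize}
For $r=0$ condition (i) is empty. The two conditions involve disjoint sets of increments.

Assume first that all means equal $\mu$. Each of the four events (i) has probability at most $N^{o(1)}(1+r)^{-1/3}$. On each side, the two walks in (ii) share $X$, so their steps have correlation $1/2$. By the Koml\'os--Major--Tusn\'ady coupling we may replace them by Brownian motions, at the price of doubling $z$. After a linear change of variables, (ii) asks a standard planar Brownian motion to stay in a wedge of angle $2\pi/3$ for a time of order $w$, starting at distance $O(z)$ from the vertex. By~\cite{Sp58} this has probability at most $C(z/\sqrt w)^{3/2}$. Altogether we get
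\begin{equation}
N^{o(1)}(1+r)^{-4/3}\Big(\frac{(1+r)^{1/3}}{\sqrt w}\Big)^3,
\end{equation}
which is \eqref{eqTwo}. Finally, the true increments have a density with respect to those of mean $\mu$. For $p=(\log N)^{1/10}$ its $L^p$ norm is at most $e^{Cpy^2}=N^{o(1)}$. By H\"older's inequality, \eqref{eqTwo} also holds for the true means.
\end{pf}

\end{document}
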